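\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\str}{str}
\newcommand{\Lot}{\otimes^{\mathsf L}}
\newcommand{\eps}{\varepsilon}

\title{Serre duality for Hochschild homology from a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shklyarov's theorem that the Hochschild homology of a compact, homologically smooth DG algebra $A$ is finite-dimensional and canonically self-dual. For a bimodule $M$, we pair a right $A$-linear map $\varphi\colon M\to A$ with an element $m\in M$ by taking the trace of the operator $x\mapsto\varphi(xm)$ on $A$. For the free bimodule this reduces to the evaluation pairing of $A^*$ with $A$. The theorem then follows from the five lemma.
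\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $\mathbb Z$-graded DG algebra over an arbitrary field $k$. It is \emph{compact} (or proper) if its total cohomology $H(A)$ is finite-dimensional. It is \emph{homologically smooth} if it is quasi-isomorphic, as a bimodule, to a perfect bimodule. As in \cite{S1}, put $A^e=A^{\mathrm{op}}\otimes A$ and $\HH_n(A)=H^n(A\Lot_{A^e}A)$.

\begin{theorem}[Shklyarov {\cite[Theorem 4.6]{S1}}]
If $A$ is compact and homologically smooth, then $\sum_n\dim\HH_n(A)<\infty$, and there is a canonical non-degenerate pairing
\[
\HH_n(A)\times\HH_{-n}(A)\longrightarrow k .
\]
\end{theorem}

\subsection*{Known proofs}
We know of two approaches.

\emph{The copairing approach} shows that the class of the diagonal bimodule is inverse to the pairing. This is \cite[Theorem 6.2]{S2}; see also Kontsevich--Soibelman \cite{KS}, and Polishchuk \cite{Po} for a version with coefficients. In modern terms, $A$ is dualizable in the Morita category and $\HH$ is a symmetric monoidal functor on that category \cite{CT,CP}. This is quick to state, but the work lies in constructing that functor. One needs maps on $\HH$ induced by bimodules, their compatibility with composition and with the K\"unneth isomorphism, and an identification $\HH(A^{\mathrm{op}})\cong\HH(A)$.

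\emph{The Serre bimodule approach} shows that the linear dual $A^*$ is inverse to $A^!=\RHom_{A^e}(A,A^e)$. The original proof \cite{S1} obtains this from the theorems of Bondal--Van den Bergh and Bondal--Kapranov on saturated categories and Serre functors. Petit \cite{Pe} and, most recently, Minamoto \cite{Mi} work directly with duality isomorphisms for bimodules. Stripped down, this approach gives the shortest previous argument that we know, which we regard as folklore:
\begin{equation}\label{old}
\begin{gathered}
(A\Lot_{A^e}A)^*\cong\RHom_{A^e}(A,A^*)\cong A^!\Lot_{A^e}A^*\cong A\Lot_{A^e}(A^!\Lot_AA^*),\\
A^!\Lot_AA^*\cong\RHom_{A^e}(A,A\otimes A^*)\cong\RHom_{A^e}(A,\End_kA)\cong A .
\end{gathered}
\end{equation}
This applies the tensor--Hom isomorphism for perfect modules twice. Moreover, the second line must consist of isomorphisms of bimodules. So one has to follow four commuting actions of $A$ on each of $A^e$, $A\otimes A^*$ and $\End_kA$ through the derived functors.

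\subsection*{What is new}
The contribution of this note is the proof. We replace the first four of the six isomorphisms in \eqref{old} by one explicit trace map, which has to be examined only for the free bimodule $A\otimes A$. The last two become an inclusion of complexes and the dual of the bar augmentation.

As a result, the proof uses neither $A^!$, nor Hochschild cohomology, nor modules with more than two actions. It also needs no Serre functor, Morita invariance or K\"unneth theorem for $\HH$. Its inputs are the bar resolution, cyclicity of the trace and the five lemma. Smoothness is used once, and compactness is used only for the free bimodule.

The device of comparing the finite-rank operators $A\otimes A^*$ with $\End_kA$ is not new. It is the fifth isomorphism in \eqref{old}, and it underlies Efimov's formal punctured neighborhood of infinity \cite{Ef}; see also \cite{RTW}. Traces of left and right multiplications already occur in Shklyarov's formula for his pairing \cite[Theorem 2]{S2}.

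Section \ref{conv} recalls standard facts. The whole proof is in Sections \ref{trace} and \ref{proof}. Section \ref{compl}, which is not needed for the theorem, identifies the resulting pairing.

\section{Conventions}\label{conv}

Modules are DG modules, elements in formulas are homogeneous, $\otimes=\otimes_k$, and $V^*=\Hom_k(V,k)$ is the dual complex. For an $A$-bimodule $M$ put
\[
M_\natural=M/\operatorname{span}\{am-(-1)^{|a||m|}ma\}.
\]
If $X$ is a left module and $Y$ a right module, the signed flip of the factors gives
\begin{equation}\label{flip}
(X\otimes Y)_\natural\cong Y\otimes_AX .
\end{equation}

\subsection*{The bar resolution}
Let $\eps\colon B=\bigoplus_{n\ge0}A\otimes A[1]^{\otimes n}\otimes A\to A$ be the bar resolution. The bimodule map $\eps$ is a homotopy equivalence of left modules, and also of right modules: the homotopies insert $1$ at one end. The Hochschild complex of a bimodule $N$ is
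\[
C(N)=(B\otimes_AN)_\natural .
\]
Thus $C(A)=B_\natural$ computes $\HH(A)$, and $\eps$ induces a natural map $C(N)\to N_\natural$. The bimodule $B$ is semi-free. Hence it is homotopically projective, and $C$ preserves quasi-isomorphisms (see \cite{Ke} for these basic facts).

\subsection*{Perfect bimodules}
We call a bimodule \emph{perfect} if it is obtained from $A\otimes A$ by finitely many shifts, cones and homotopy retracts. Perfect bimodules are homotopically projective, and quasi-isomorphic homotopically projective bimodules are homotopy equivalent. So \emph{$A$ is homologically smooth exactly when $B$ is perfect.}

\subsection*{The supertrace}
Identify $A\otimes A^*$ with the complex of finite-rank operators in $\End_kA$, by $(v\otimes\xi)(x)=v\,\xi(x)$. Put $\str(v\otimes\xi)=(-1)^{|v||\xi|}\xi(v)$. If $T$ has finite rank and $S\in\End_kA$ is arbitrary, then
\begin{equation}\label{cyc}
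\str(ST)=(-1)^{|S||T|}\str(TS),
\end{equation}
as one sees by taking $T=v\otimes\xi$. The case $S=d$ shows that $\str$ is a chain map.

\section{The trace map}\label{trace}

Let $M$ be a bimodule. Write $L_a$ for left multiplication by $a\in A$. For $m\in M$ define
\[
R_m\colon A\to M,\qquad R_m(x)=(-1)^{|m||x|}xm .
\]
The assignment $m\mapsto R_m$ is a chain map. Let $M^\vee=\Hom_A(M,A)$ be the complex of \emph{right} $A$-linear maps. It is a bimodule by $(a\varphi b)(m)=a\,\varphi(bm)$. Put
\[
M^\circ=\{\varphi\in M^\vee:\ \varphi R_m\in\End_kA\text{ has finite rank for every }m\in M\}.
\]
This is a subcomplex, because $\varphi\otimes m\mapsto\varphi R_m$ is a chain map. For $\varphi\in M^\vee$ and $T=\varphi R_m$ we have
\begin{equation}\label{four}
\begin{aligned}
(a\varphi)R_m&=L_aT, & (\varphi a)R_m&=(-1)^{|a||m|}\,TL_a,\\
\varphi R_{am}&=(-1)^{|a||m|}\,TR_a,\qquad & \varphi R_{ma}&=(-1)^{|a||T|}\,R_aT .
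\end{aligned}
\end{equation}
Indeed, apart from the sign in the definition of $R$, these operators send $x$ to $a\varphi(xm)$, $\varphi(axm)$, $\varphi(xam)$ and $\varphi(xma)=\varphi(xm)a$. The first row shows that $M^\circ$ is a sub-bimodule of $M^\vee$.

Define a chain map
\[
\tau\colon M^\circ\otimes M\to k,\qquad \tau(\varphi,m)=\str(\varphi R_m).
\]
Applying \eqref{cyc} to each row of \eqref{four} gives
\[
\tau(a\varphi,m)=(-1)^{|a||\varphi|}\tau(\varphi a,m),\qquad
\tau(\varphi,am)=(-1)^{|a||m|}\tau(\varphi,ma).
\]
So $\tau$ kills commutators in both variables, and we obtain a chain map
\[
t_M\colon\ C(M^\circ)\longrightarrow(M^\circ)_\natural\overset{\tau}{\longrightarrow}(M_\natural)^* .
\]
A bimodule map $f$ of any degree satisfies $fR_m=R_{f(m)}$. Hence $M^\circ$ is a DG subfunctor of the contravariant DG functor $M\mapsto M^\vee$, and $t$ is a natural transformation of DG functors.

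\section{Proof of the theorem}\label{proof}

\begin{lemma}
Let $A$ be compact and let $M$ be a perfect bimodule. Then:
\begin{enumerate}
\item[(a)] $H(M_\natural)$ is finite-dimensional;
\item[(b)] the inclusion $M^\circ\subset M^\vee$ is a quasi-isomorphism;
\item[(c)] $t_M\colon C(M^\circ)\to(M_\natural)^*$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
DG functors respect shifts, cones and homotopies. By the long exact sequence and the five lemma, each assertion therefore passes to shifts, cones and homotopy retracts. So we may assume that $M=A\otimes A$. Let $e=1\otimes1$ be its generator.

(a) By \eqref{flip}, $M_\natural\cong A$, with $b\in A$ corresponding to the class of $be$.

(b) The map $\varphi\mapsto T=\varphi R_e$, that is $T(x)=\varphi(x\otimes1)$, identifies $M^\vee$ with $\End_kA$. Since $e$ generates $M$, the second row of \eqref{four} shows that $\varphi\in M^\circ$ exactly when $T$ has finite rank. So the inclusion is $A\otimes A^*\subset\End_kA$. On cohomology it is the natural map $H(A)\otimes H(A)^*\to\End_kH(A)$, which is bijective because $\dim H(A)<\infty$.

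(c) By the first row of \eqref{four}, the bimodule $M^\circ=A\otimes A^*$ is the tensor product of the left module $A$ and the right module $A^*$, where $(\xi a)(x)=\xi(ax)$. By \eqref{flip}, the map $C(M^\circ)\to(M^\circ)_\natural$ is therefore
\[
1\otimes\eps\colon\ A^*\otimes_AB\longrightarrow A^*\otimes_AA=A^* .
\]
This is a homotopy equivalence, because $\eps$ is a homotopy equivalence of left modules. The remaining map $A^*=(M^\circ)_\natural\to(M_\natural)^*=A^*$ is the identity, because
\[
\tau(1\otimes\xi,\,be)=\str\bigl((1\otimes\xi)R_b\bigr)=\xi(R_b1)=\xi(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
Since $A$ is homologically smooth, the lemma applies to $M=B$, for which $M_\natural=C(A)$. By (a), $\HH(A)$ is finite-dimensional.

The bimodule map $\eps^\vee\colon A=A^\vee\to B^\vee$ is a quasi-isomorphism, because $\eps$ is a homotopy equivalence of right modules. Together with (b) and (c), this gives three quasi-isomorphisms
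\begin{equation}\label{main}
C(A)\xrightarrow{\ C(\eps^\vee)\ }C(B^\vee)\longleftarrow C(B^\circ)\xrightarrow{\ t_B\ }C(A)^* .
\end{equation}
Taking $H^n$ yields an isomorphism $\HH_n(A)\cong\HH_{-n}(A)^*$, that is, a non-degenerate pairing $\langle\ ,\ \rangle$. It is canonical, since no choice enters \eqref{main}.
\end{proof}

\section{Identifying the pairing}\label{compl}

\subsection*{Its value on cocycles}
Let $a,b\in A$ be cocycles with $|a|+|b|=0$. Their classes $[a],[b]\in\HH(A)$ are represented by $ae$ and $be$, where $e=1\otimes1\in B$. Then
\[
\langle[a],[b]\rangle=\str\bigl(L_aR_b\colon H(A)\to H(A)\bigr).
\]
To see this, use (b) to choose a cocycle $\varphi\in B^\circ$ cohomologous to $\eps$ in $B^\vee$. In \eqref{main}, the class $[a]$ corresponds to the class of $e\otimes a\varphi$ in $C(B^\circ)$. Hence
\[
\langle[a],[b]\rangle=\tau(a\varphi,be)=\str\bigl(L_a\,(\varphi R_e)\,R_b\bigr).
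\]
The finite-rank chain map $\varphi R_e$ is homotopic to $\eps R_e=\mathrm{id}_A$. The formula follows, because the supertrace of a finite-rank chain map equals its supertrace on cohomology.

\subsection*{Comparison with the original construction}
The pairing of \cite{S1} is defined as follows. A class $y\in\HH(A)$ is viewed as a morphism $\hat y\colon A^!\to A$ and tensored with $A^*$. An isomorphism $A^!\Lot_AA^*\cong A$ turns the result into a morphism $A\to A^*$, and hence into a functional on $\HH(A)$. With the natural choice of that isomorphism, given below, this is our pairing up to the order of the arguments.

Let $M^!=\Hom_{A^e}(M,A\otimes A)$, a bimodule through the inner actions on $A\otimes A$. For $\beta\in M^!$ and $m\in M$ write $\beta(m)=\sum_i(-1)^{|u_i||v_i|}u_i\otimes v_i$. Give $A^*$ its usual left action, $(u\xi)(x)=(-1)^{|u|(|\xi|+|x|)}\xi(xu)$. There is a natural bimodule map
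\[
\kappa\colon M^!\otimes_AA^*\to M^\circ,\qquad
\kappa(\beta\otimes\xi)=(-1)^{|\beta||\xi|}(\xi\otimes\mathrm{id})\circ\beta ,
\]
and evaluation at $x\in A$ shows that
\begin{equation}\label{kappa}
\kappa(\beta\otimes\xi)R_m=(-1)^{|\xi||m|}\sum_i v_i\otimes u_i\xi\ \in A\otimes A^* .
\end{equation}
By \eqref{kappa} with $m=e$, the map $\kappa$ is bijective for $M=A\otimes A$. So it is a quasi-isomorphism for every perfect $M$. We take $B^!\otimes_AA^*\to B^\circ\to B^\vee\leftarrow A$ as the isomorphism $A^!\Lot_AA^*\cong A$.

If $y$ is represented by the image of $m\in B$ in $B_\natural$, then $\hat y(\beta)=(-1)^{|m||\beta|}\sum_iv_iu_i$. Taking the supertrace in \eqref{kappa} gives
\[
\bigl(\hat y(\beta)\,\xi\bigr)(1)=(-1)^{|m|(|\beta|+|\xi|)}\,\tau\bigl(\kappa(\beta\otimes\xi),m\bigr).
\]
The left side is the functional on $(B^!\otimes_AA^*)_\natural$ that \cite{S1} attaches to $y$. On $\HH(A)$ this functional is therefore $x\mapsto(-1)^{|x||y|}\langle x,y\rangle$.

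\end{document}
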